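\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\liealg}[1]{\mathfrak{#1}}
\newcommand{\skal}[2]{\langle{#1},{#2}\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Riemannian Foliations and Compact ECS Manifolds of Rank Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C50, 53C12}
\keywords{Parallel Weyl tensor, ECS manifold, Riemannian foliation, nilmanifold}

\begin{abstract}
A pseudo-Riemannian manifold $X$ with parallel Weyl tensor which is neither conformally flat nor locally symmetric carries a parallel lightlike distribution of rank one or two. Whether rank two can occur on a compact manifold has been an open question. We construct compact, geodesically complete examples in every dimension $n\geq 5$ and every admissible signature, and we show that in these dimensions every local geometry of rank two occurs on a compact manifold. In index two the leaves orthogonal to the distribution carry Riemannian foliations. If these leaves are compact we deduce that a finite cover of $X$ fibers over a 2-torus and that $b_1(X)\leq n-1$. This bound is attained for every $n\geq 5$.
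\end{abstract}
\maketitle

\section{The Class of ECS Manifolds of Rank Two}

Let $(X,g)$ be a pseudo-Riemannian manifold of dimension $n\geq 4$ with Weyl tensor $W$ and Schouten tensor $P$,\footnote{Manifolds are smooth and connected, and compact ones have no boundary. We use $R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$, $R(A,B,C,D)=g(R(A,B)D,C)$ and $2\beta\eta=\beta\otimes\eta+\eta\otimes\beta$. The indices $i,j,k$ take the values $1,2$.} so that
\begin{equation}\label{decomp}
R(A,B)C=W(A,B)C+P(B,C)A-P(A,C)B+g(B,C)P^\sharp A-g(A,C)P^\sharp B.
\end{equation}
It is an \emph{ECS manifold} (essentially conformally symmetric) if $\nabla W=0$ while neither $W$ nor $\nabla R$ vanishes identically. The vectors $V$ with $g(V,\cdot)\wedge W(A,B,\cdot,\cdot)=0$ for all $A,B$ form the Olszak distribution $\Xi$. Its rank is one or two and is called the rank of $(X,g)$. For rank two the following holds by \cite[Lemmas 2.1 and 2.2]{DR09}.
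\begin{itemize}
\item $\Xi$ is parallel and totally lightlike.
\item Locally $W=\pm\,\omega\otimes\omega$, where $\omega$ is a parallel 2-form with kernel $\Xi^\perp$.
\item $P^\sharp$ takes its values in $\Xi$.
\end{itemize}
In particular, the signature $(p,q)$ satisfies $p,q\geq 2$. We write $\mathcal X$ and $\mathcal X^\perp$ for the foliations tangent to $\Xi$ and $\Xi^\perp$. The screen bundle $\mathcal S:=\Xi^\perp/\Xi$ has rank $m:=n-4$, and it is positive definite precisely if $g$ has index two.

Derdzinski and Roter determined the local structure of ECS manifolds \cite{DR07,DR09} and found the first compact examples \cite{DR10}. Derdzinski and Terek extended these to all dimensions $n\geq5$ and all indefinite signatures \cite{DT24a}, constructed locally homogeneous examples in odd dimensions \cite{DT24b} and studied the topology in rank one \cite{DT23}. All these examples have rank one, and this work leaves open whether a compact ECS manifold can have rank two (see the survey \cite{De23}). The recent preprint \cite{DT26} gives a structure theorem for compact ECS manifolds with recurrent Ricci tensor. In Thm.~\ref{existence} and Thm.~\ref{germs} we answer the existence question for all $n\geq 5$. Dimension four is not treated.

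Our study of compact leaves draws on L\"arz \cite{La10}. He studies a Lorentzian manifold with a parallel lightlike line through the Riemannian flows on the leaves of its orthogonal complement. This leads to bounds on $b_1$, which he realizes on circle bundles. In index two we apply the same idea to the plane field $\Xi$, as one step in showing that compact leaves cannot be assembled into a trivial torus bundle (Thm.~\ref{topology}). In our examples, suitable non-trivial Euler classes produce exactly the curvature that is needed.

The rest of this section recasts the local theory of \cite{DR07} in conformal terms.

\begin{definition}
A metric $g_0$ is a \emph{reference metric} with \emph{profile} $\lambda\in C^\infty(X)$ if there are linearly independent parallel 1-forms $\eta^1,\eta^2$ such that
\[
g_0^{-1}(\eta^i,\eta^j)=0\quad\text{and}\quad R_0=\lambda\,\zeta\otimes\zeta,\qquad\text{where }\zeta:=\eta^1\wedge\eta^2 .
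\]
Locally we write $\eta^j=dy^j$ and $y=(y^1,y^2)$, and $V_j$ is the vector field with $g_0(V_j,\cdot)=\eta^j$.\qed
\end{definition}

\begin{lemma}\label{conformal}
Let $g_0$ be a reference metric with nowhere vanishing profile and let $f>0$ be locally a function of $y$. For $g:=f^{-2}g_0$ the form $\omega:=f^{-3}\zeta$ is parallel, and
\[
W=f^4\lambda\,\omega\otimes\omega,\qquad \nabla P=\frac1{2f^2}\sum_{i,j,k}\partial_i\partial_j\partial_k(f^2)\,\eta^i\otimes\eta^j\otimes\eta^k .
\]
Hence, $g$ is an ECS metric of rank two if and only if $f^4\lambda$ is constant and the third derivatives of $f^2$ do not all vanish identically.
\end{lemma}
\begin{proof}
Let $\phi:=-\log f$. For any 1-form $e$ we have
\begin{equation}\label{change}
\nabla e=\nabla^0e-d\phi\otimes e-e\otimes d\phi+g_0^{-1}(d\phi,e)\,g_0 .
\end{equation}
For $e=\eta^j$ only the two middle terms remain. Thus, $\nabla\zeta=-3\,d\phi\otimes\zeta$ and $\omega$ is parallel. Since $R_0$ is trace-free and $df$ is lightlike, we have $W=f^{-2}R_0$ and $P=f^{-1}\sum f_{ij}\,\eta^i\otimes\eta^j$, where subscripts on $f$ denote derivatives. By \eqref{change} the components of $\nabla P$ are
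\[
f^{-2}(ff_{ijk}+f_if_{jk}+f_jf_{ik}+f_kf_{ij})=\tfrac12f^{-2}\partial_i\partial_j\partial_k(f^2).
\]
Finally, the Olszak distribution of a non-zero multiple of $\zeta\otimes\zeta$ is spanned by $V_1,V_2$.
\end{proof}

On an ECS manifold of rank two let $\mathcal E$ be the sheaf of functions $u$ satisfying $du|_{\Xi^\perp}=0$ and $\nabla du=-uP$.

\begin{lemma}\label{gauge}
The sheaf $\mathcal E$ is locally constant of rank three. If $(u,u_1,u_2)$ is a local basis with $u>0$, then $g_0:=u^{-2}g$ is a reference metric with $y^j=u_j/u$ and profile $\lambda=cu^4$ for a constant $c\neq0$.
\end{lemma}
\begin{proof}
Let $\Xi^\flat$ be the annihilator of $\Xi^\perp$. The sections of $\mathcal E$ correspond to the parallel sections of $\R\oplus\Xi^\flat$ for the connection
\[
(u,\xi)\mapsto(du-\xi,\ \nabla\xi+uP).
\]
Since $W$ is divergence free, $P$ is a Codazzi tensor. Therefore, the curvature of this connection maps $(u,\xi)$ to $(0,\,R(A,B)\xi+\xi(A)P(B,\cdot)-\xi(B)P(A,\cdot))$. This vanishes by \eqref{decomp}, because $\xi$ annihilates the values of $W$ and $P^\sharp$. The first statement follows, and the $dy^j$ span $\Xi^\flat$.

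The Schouten tensor of $g_0$ is $P+u^{-1}\nabla du=0$. Hence, $R_0=u^{-2}W$ is a multiple of $\zeta\otimes\zeta$. Moreover, $\nabla^0dy^j=u^{-1}(\nabla du_j-y^j\nabla du)=0$. Lemma \ref{conformal} with $f=1/u$ shows that $u^{-4}\lambda$ is constant.
\end{proof}

\begin{lemma}\label{unique}
Consider two reference metrics of the same signature whose profiles are the same function of $y$. Any two points with the same value of $y$ have neighborhoods which are isometric by a map preserving $y$.
\end{lemma}
\begin{proof}
Witt's theorem provides a linear isometry $I$ of the tangent spaces which matches the forms $\eta^j$. Along a geodesic $y$ is an affine function and $\zeta$ is parallel. Hence, $\exp\circ I\circ\exp^{-1}$ preserves $y$, and the curvature tensors correspond under $I$ after parallel transport along radial geodesics. By Cartan's theorem \cite[Ch.~1]{Wo} this map is a local isometry.
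\end{proof}

\section{A Riemannian Dictionary for Parallel Lightlike Planes}

From now on $n\geq5$. We first pass from a screen with prescribed twisting to a reference metric. Fix a real $2\times2$ matrix $a=(a_{ij})$, a number $s\in\R$ and a sign $\sigma$, and write $\alpha_j:=\sum_ia_{ij}\eta^i$. Consider a 5-manifold with a coframe $(\eta^1,\eta^2,\theta,\beta_1,\beta_2)$ such that
\begin{equation}\label{structure}
\begin{aligned}
d\eta^j&=0,& d\beta_1&=-\sigma\,\alpha_1\wedge\theta+s\,\theta\wedge\eta^2,\\
d\theta&=(a_{12}-a_{21})\,\zeta,\qquad& d\beta_2&=-\sigma\,\alpha_2\wedge\theta-s\,\theta\wedge\eta^1 .
\end{aligned}
\end{equation}
For a symmetric tensor $\tau=\sum\tau_{ij}(y)\eta^i\eta^j$ define
\[
L\tau:=\tfrac12(\partial_1^2\tau_{22}-2\partial_1\partial_2\tau_{12}+\partial_2^2\tau_{11}).
\]

\begin{lemma}\label{curvature}
The metric $g_0:=2\beta_1\eta^1+2\beta_2\eta^2+\sigma\theta^2+\tau$, as well as its product with any flat manifold, is a reference metric with profile
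\[
\lambda=\lambda_0-L\tau,\qquad\text{where}\quad\lambda_0:=-\sigma\det a-s(a_{12}-a_{21}).
\]
\end{lemma}
\begin{proof}
Let $\tilde\beta_j:=\beta_j+\frac12\sum_k\tau_{jk}\eta^k$, so that $g_0=2\sum\tilde\beta_j\eta^j+\sigma\theta^2$, and let
\[
\gamma:=s\theta+\tfrac12(\partial_1\tau_{12}-\partial_2\tau_{11})\eta^1+\tfrac12(\partial_1\tau_{22}-\partial_2\tau_{12})\eta^2 .
\]
Define a connection by
\begin{equation}\label{connection}
\begin{aligned}
\nabla^0\eta^j&=0,&\nabla^0\tilde\beta_1&=-\sigma\,\alpha_1\otimes\theta+\gamma\otimes\eta^2,\\
\nabla^0\theta&=\textstyle\sum_j\alpha_j\otimes\eta^j,\qquad&\nabla^0\tilde\beta_2&=-\sigma\,\alpha_2\otimes\theta-\gamma\otimes\eta^1 .
\end{aligned}
\end{equation}
It preserves $g_0$, and it is torsion free by \eqref{structure}. Its curvature annihilates $\eta^j$ and $\theta$. It maps $\tilde\beta_1$ to $\Omega\otimes\eta^2$ and $\tilde\beta_2$ to $-\Omega\otimes\eta^1$, where
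\[
\Omega=\sigma\,\alpha_1\wedge\alpha_2+d\gamma=(\sigma\det a+s(a_{12}-a_{21})+L\tau)\,\zeta=-\lambda\zeta .
\]
This is equivalent to $R_0=\lambda\,\zeta\otimes\zeta$.
\end{proof}

In the remainder of this section the index is two. Let $\lambda$ be a nowhere vanishing function on a small disc $U\subset\R^2$. Solving a Poisson equation we find $\tau$ with $L\tau=-\lambda$. For $a=0$ and $s=0$ we obtain the model
\[
M_U:=U\times\R^2\times\R^m,\qquad g_0=2\textstyle\sum_j dy^jdp_j+\skal{dv}{dv}+\tau,
\]
whose profile is $\lambda$. Here the components of $dv$ are parallel, and $(p,v)$ are affine coordinates on each leaf $\{y=\text{const}\}$.

\begin{lemma}\label{isometries}
The isometries between connected open subsets of $M_U$ which preserve $y$ are the restrictions of the maps
\[
(y,p_j,v)\mapsto\Big(y,\ p_j-\skal{b_j}{Ov}-\tfrac12\textstyle\sum_k\skal{b_j}{b_k}y^k+q_j(y),\ Ov+b(y)\Big).
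\]
Here $O\in O(m)$, the function $b=b_0+b_1y^1+b_2y^2$ has coefficients in $\R^m$, and $q=\sum q_jdy^j$ is a linear combination of $dy^1$, $dy^2$ and $y^1dy^2-y^2dy^1$.
\end{lemma}
\begin{proof}
A parallel 1-form is annihilated by the curvature, so it vanishes on $\Xi$. It is therefore a constant combination of the components of $dy$ and $dv$. Hence, an isometry $F$ as in the statement satisfies $v\circ F=Ov+b(y)$, and $O$ is orthogonal since $F$ preserves the screen metric. If we define functions $q_j$ by the formula above, then $F^*g_0=g_0$ becomes $\sum dq_j\,dy^j=0$. This says that $q$ depends only on $y$ and solves the Killing equation of the Euclidean plane.
\end{proof}

These maps form a group $G=O(m)\ltimes N$, where the simply connected group $N$ is given by $O=1$. Its Lie algebra $\liealg n$ consists of the Killing fields
\[
K_{b,q}:=\skal{b(y)}{\partial_v}+\textstyle\sum_j(q_j(y)-\skal{b_j}{v})\,\partial_{p_j},
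\]
and
\begin{equation}\label{bracket}
[K_{b,q},K_{b',q'}]=K_{0,\skal{db}{b'}-\skal{b}{db'}} .
\end{equation}
Thus, $N$ is nilpotent, and the flows of $\liealg z:=\{K_{0,q}\}$ are central in $G$. If $g=u^2g_0$ is as in Lemma \ref{gauge}, then $g(K_{0,q},\cdot)=u^2q$. This identifies $\liealg z$ with $\Lambda^2\mathcal E$, where $w\wedge w'$ corresponds to the 1-form $w\,dw'-w'dw$.

Now let $\mathcal L^\perp$ be a compact leaf of $\mathcal X^\perp$ with trivial holonomy in an ECS manifold of rank two. By Reeb stability it has a saturated neighborhood $U\times\mathcal L^\perp$. For a small disc $U$, Lemma \ref{gauge} provides a reference metric $g_0$ on this neighborhood. Choose a complement $S$ of $\Xi$ in $T\mathcal L^\perp$ and let $\beta_1,\beta_2$ be the 1-forms on $\mathcal L^\perp$ with $\beta_j|_S=0$ and $\beta_j(V_k)=\delta_{jk}$. Following \cite{La10} we define the Riemannian metric
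\[
g^R:=g_0|_{T\mathcal L^\perp}+\beta_1^2+\beta_2^2 .
\]
Since the $V_j$ are parallel, $g^R$ is bundle-like for $\mathcal X|_{\mathcal L^\perp}$. The next argument is modeled on the one for the leaves of a compact pp-wave in \cite{LS16}.

\begin{lemma}\label{leaf-complete}
The connection induced by $g_0$ on $\mathcal L^\perp$ is flat and complete.
\end{lemma}
\begin{proof}
The leaf is totally geodesic and $\zeta$ vanishes on it, so it is flat. Along a geodesic $\delta$ in $\mathcal L^\perp$ the $g^R$-length of $pr_S\dot\delta$ is constant. Let $x_j:=\beta_j(\dot\delta)$. Since $(\nabla^0\beta_j)(V_k)=0$ we have $\dot x_j=(\nabla^0_{\dot\delta}\beta_j)(pr_S\dot\delta)$, so $|\dot x|\leq C(1+|x|)$. Hence, $\dot\delta$ stays in a compact subset of $T\mathcal L^\perp$ on bounded intervals.
\end{proof}

\begin{proposition}\label{leaves}
The universal cover of $(U\times\mathcal L^\perp,g_0)$ is isometric to $M_U$, and $\pi_1(\mathcal L^\perp)$ acts as a subgroup of $G$. Moreover, the following holds.
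\begin{enumerate}
\item $\Gamma:=\pi_1(\mathcal L^\perp)\cap N$ has finite index in $\pi_1(\mathcal L^\perp)$. It is a lattice in a connected subgroup $N_0\subset N$ which acts simply transitively on each leaf of $M_U$.
\item The space $\Pi:=\liealg n_0\cap\liealg z$ is non-zero. If $\liealg n_0$ is abelian then $\dim\Pi=2$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemmas \ref{unique} and \ref{isometries} the neighborhood has an atlas with values in $M_U$ and transition maps in $G$. The developing map preserves $y$. It is bijective on each leaf by Lemma \ref{leaf-complete}, so it is an isometry.

As a compact extension of a nilpotent Lie group, $G$ has polynomial volume growth. Hence, its finitely generated discrete subgroup $\pi_1(\mathcal L^\perp)$ is virtually nilpotent \cite{Gr81}. A compact complete affine manifold with nilpotent fundamental group has unipotent linear holonomy \cite[Thm.~A]{FGH81}. Since a unipotent element of $O(m)$ is trivial, $\Gamma$ has finite index.

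The discrete group $\Gamma\subset N$ is a lattice in a unique connected subgroup $N_0$ \cite[Ch.~II]{Ra72}. Both $\Gamma\backslash N_0$ and $\Gamma\backslash\R^{n-2}$ are compact aspherical manifolds with fundamental group $\Gamma$, so $\dim N_0=n-2$. Along with $\Gamma$, the group $N_0$ acts properly on each leaf. It has no non-trivial compact subgroup, so the action is free. Thus, all orbits are open and the action is simply transitive.

If $\liealg n_0$ is not abelian then $0\neq[\liealg n_0,\liealg n_0]\subset\Pi$. Suppose it is abelian and fix $y\in U$. By transitivity the map $\liealg n_0\ni K_{b,q}\mapsto b(y)\in\R^m$ is onto, so its kernel has dimension two. For $K_{b,q}$ in the kernel, \eqref{bracket} implies $\skal{b_j}{b'(y)}=0$ for all $K_{b',q'}\in\liealg n_0$. Hence, $b=0$ and the kernel is $\Pi$.
\end{proof}

\section{Euler Classes and Compact ECS Manifolds}

We return to arbitrary signature. For integral $a$ and $s$ the equations \eqref{structure} are the Maurer--Cartan equations of a nilpotent Lie algebra with rational structure constants. By Malcev's criterion \cite[Ch.~II]{Ra72} they hold on a compact nilmanifold $X^5=X^5(a,s,\sigma)$, and $y$ induces a fiber bundle $X^5\rightarrow T^2$ over a flat torus. The manifold $X^5$ is a 2-torus bundle over a circle bundle over $T^2$, with Euler forms $d\beta_j$ and $d\theta$. The term $L\tau$ in Lemma \ref{curvature} has mean value zero on $T^2$. Thus, the mean value $\lambda_0$ of the profile is entirely due to these Euler forms.

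\begin{theorem}\label{existence}
Let $n=p+q\geq5$ with $p,q\geq2$. There is a compact, geodesically complete ECS manifold of rank two and signature $(p,q)$.

More precisely, let $\sigma$ be a sign occurring in the signature $(p-2,q-2)$, choose integral $a,s$ with $\lambda_0\neq0$, and let $f$ be any non-constant positive function on $T^2$. Then $X:=X^5\times T^{n-5}$ carries such a metric of the form $g=f^{-2}g_0$, where $g_0$ is a reference metric.
\end{theorem}
\begin{proof}
Note that $\lambda_0=\mp\sigma$ for $a=\operatorname{diag}(1,\pm1)$ and $s=0$, so suitable $a,s$ exist. Let $c\neq0$ be the constant for which $cf^{-4}$ has mean value $\lambda_0$. Then
\[
\tfrac12(\partial_1^2+\partial_2^2)\psi=\lambda_0-cf^{-4}
\]
has a solution $\psi\in C^\infty(T^2)$. Let $\tau:=\psi\,((\eta^1)^2+(\eta^2)^2)$ and let $g_0$ be the product of the metric in Lemma \ref{curvature} with a translation invariant metric on $T^{n-5}$ which completes the signature to $(p,q)$. The profile of $g_0$ is $cf^{-4}$. A non-constant periodic function is not a polynomial, so $g=f^{-2}g_0$ is an ECS metric of rank two by Lemma \ref{conformal}.

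Let $\delta$ be a $g$-geodesic defined on a bounded interval. For any 1-form $e$ we have $\frac d{dt}e(\dot\delta)=(\nabla e)(\dot\delta,\dot\delta)$, which we evaluate using \eqref{change} and \eqref{connection}. For $e=\eta^j$ we find that $f^{-2}\eta^j(\dot\delta)$ is constant. Hence, $\eta^j(\dot\delta)$ and $d\phi(\dot\delta)$ are bounded, and so is $g_0(\dot\delta,\dot\delta)=f^2g(\dot\delta,\dot\delta)$. If $e$ is $\theta$ or a coordinate form of $T^{n-5}$, then $e(\dot\delta)$ solves an inhomogeneous linear equation with bounded coefficients and is therefore bounded. Given this, the same applies to $e=\tilde\beta_j$. Thus, $\dot\delta$ stays in a compact subset of $TX$ and $g$ is complete.
\end{proof}

\begin{example}
Let $\sigma=s=1$ and $a=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so that $\lambda_0=1$. For any non-constant $\Z^2$-periodic function $\psi(y)$ with $\Delta\psi:=(\partial_1^2+\partial_2^2)\psi<2$ we obtain the ECS metric
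\[
g=\sqrt{1-\tfrac12\Delta\psi}\;\Big(2dy^1(dp_1+2v\,dy^2)+2dy^2dp_2+dv^2+\psi\,\big((dy^1)^2+(dy^2)^2\big)\Big)
\]
on $\R^5$. It is invariant under the unit translations in $y^j$ and $p_j$ and under $(v,p_1)\mapsto(v+1,p_1-2y^2)$. The quotient is the product of a Heisenberg 3-manifold and a 2-torus.\qed
\end{example}

\begin{remark}
For constant $f$ the construction yields locally symmetric nilmanifolds, for which we claim no novelty. A bi-invariant metric on the free 3-step nilpotent group on two generators is a familiar instance. On the other hand, $g$ is not Ricci-recurrent if there is a point at which the Hessian of $f$ is non-degenerate and $\nabla P\neq0$. Indeed, $\nabla P$ is totally symmetric, so $\nabla P=\xi\otimes P\neq0$ would force $P$ to have rank one.\qed
\end{remark}

Since $f$ is arbitrary, compactness imposes no restriction on the local geometry.

\begin{theorem}\label{germs}
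Every point of an ECS manifold of rank two and dimension $n\geq5$ has a neighborhood which is isometric to an open subset of a compact, geodesically complete ECS manifold of rank two.
\end{theorem}
\begin{proof}
By Lemma \ref{gauge} the metric has the form $f^{-2}g_0$ near the given point, where $f=f(y)$ and $g_0$ has profile $cf^{-4}$. We may assume $y=0$ at this point. Let $\sigma$ be a sign occurring in the signature of the screen. Choose $s=0$ and $a=\operatorname{diag}(1,\pm1)$ such that $\lambda_0/c>0$.

Restrict $f$ to a sufficiently small disc around $0$ and extend it to a non-constant positive function on $T^2$ such that $f^{-4}$ has mean value $\lambda_0/c$. The reference metric constructed in Thm.~\ref{existence} then has profile $cf^{-4}$. Lemma \ref{unique} provides a local isometry of the two reference metrics which preserves $y$, and therefore $f$.
\end{proof}

Not all compact examples are complete or live on nilmanifolds. We write $T^3_A$ for the mapping torus of a hyperbolic matrix $A\in SL(2,\Z)$ with positive eigenvalues.

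\begin{example}\label{sol}
The manifold $T^3_A\times T^3_A$ carries an incomplete, locally homogeneous ECS metric of rank two and signature $(2,4)$.
\end{example}
\begin{proof}
On $\{y^1,y^2>0\}\times\R^4$ let $f:=(y^1y^2)^{1/3}$ and
\[
g_0:=\textstyle\sum_j\big(2dy^jdp_j+(y^j)^2dv_j^2\big)+2f^{-1}dy^1dy^2 .
\]
In the coordinates $\tilde v_j:=y^jv_j$ and $\tilde p_j:=p_j-\frac12y^jv_j^2$ this is the metric of Lemma \ref{curvature} for $a=0$, $s=0$, $\tau_{12}=f^{-1}$ and $\tau_{11}=\tau_{22}=0$, times a line. Its profile is $\partial_1\partial_2f^{-1}=\frac19f^{-4}$. By Lemma \ref{conformal}, $g:=f^{-2}g_0$ is an ECS metric of rank two.

It is invariant under the translations in $p,v$ and under the maps which multiply $(y^1,y^2,p_2,v_1,p_1,v_2)$ by
\[
(e^{2r_1+r_2},\ e^{r_1+2r_2},\ e^{r_1},\ e^{-r_1},\ e^{r_2},\ e^{-r_2}),\qquad r_1,r_2\in\R .
\]
These maps generate a simply transitive group isomorphic to $Sol\times Sol$, and $T^3_A$ is a quotient of $Sol$ by a lattice. Finally, $f^{-2}\dot y^j$ is constant along geodesics. Hence, there is a geodesic with $y^2=1$ and $\dot y^1=-(y^1)^{2/3}$, which reaches $y^1=0$ in finite time.
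\end{proof}

\section{The Topology of ECS Manifolds with Compact Leaves}

We say that a compact ECS manifold of rank two is \emph{fibered} if the leaves of $\mathcal X^\perp$ are the fibers of a bundle over an orientable surface. All compact examples above are fibered over a torus. In index two the dictionary shows that this is forced by compactness of the leaves, up to a finite cover.

\begin{theorem}\label{topology}
Let $(X,g)$ be a compact ECS manifold of rank two, index two and dimension $n\geq5$. Suppose all leaves of $\mathcal X^\perp$ are compact.
\begin{enumerate}
\item A finite cover of $X$ is fibered over a 2-torus, and each leaf is finitely covered by a nilmanifold. In particular, $X$ is aspherical and $\pi_1(X)$ is virtually polycyclic.
\item We have $b_1(X)\leq n-1$.
\item If $X$ itself is fibered, then the base is a torus and $b_1(X)\geq2$.
\end{enumerate}
\end{theorem}
\begin{proof}
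Passing to a double cover if necessary, we may assume that $\omega$ is globally defined. If all leaves of a codimension two foliation on a compact manifold are compact, then all holonomy groups are finite \cite{EMS77,Vo76}. Hence, the leaf space is a compact oriented 2-orbifold $\Sigma$, and each leaf has a saturated neighborhood with a finite cover to which Prop.~\ref{leaves} applies.

The algebras $\Pi\subset\liealg n_0$ do not depend on any choices. Indeed, $G$ is the group of $g$-isometries of $M_U$ which preserve each leaf, $N$ is the subgroup fixing the parallel sections of $\mathcal S$, and $N_0$ is unchanged if we shrink $U$ or replace $\Gamma$ by a subgroup of finite index. Thus, $\Pi$ defines a local system on $\Sigma$. The $g$-duals of its sections are 1-forms on $\Sigma$, and evaluation $\Pi\rightarrow T^*\Sigma$ is pointwise injective because $N_0$ acts freely.

By Prop.~\ref{leaves} the rank of $\Pi$ is one or two. In the first case $T^*\Sigma$ has a line subbundle, so the orbifold Euler characteristic $\chi(\Sigma)$ vanishes. In the second case $T^*\Sigma$ is flat. If $\chi(\Sigma)>0$, the orbifold fundamental group is finite. The flat connection is then metric and its Euler form vanishes, which is impossible. If $\chi(\Sigma)<0$, a finite cover of $\Sigma$ is a surface of genus at least two, and its tangent bundle is not flat \cite{Mi58}. Hence, $\chi(\Sigma)=0$ in both cases, and $\Sigma$ is finitely covered by a torus. Together with Prop.~\ref{leaves} this proves (1) and (3).

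For (2) we may assume that $X$ is fibered, $\pi:X\rightarrow T^2$, since $b_1$ does not decrease in finite covers. In real cohomology we have the exact sequence
\[
0\rightarrow H^1(T^2)\rightarrow H^1(X)\rightarrow H^1(\mathcal L^\perp)^{\pi_1(T^2)}\rightarrow H^2(T^2)\stackrel{\pi^*}{\rightarrow}H^2(X).
\]
Moreover, $H^1(\mathcal L^\perp)$ injects into $H^1(\Gamma)=(\liealg n_0/[\liealg n_0,\liealg n_0])^*$ by \cite{No54}. Therefore, $b_1(X)\leq n$. Suppose $b_1(X)=n$. Then $\liealg n_0$ is abelian, $\pi_1(X)$ acts trivially on it, and $\pi^*$ is injective on $H^2(T^2)$. In particular, the elements of $\liealg n_0$ are global Killing fields on $X$ which span $\Xi^\perp$, and $\dim\Pi=2$.

We first construct a global reference metric. Being a plane in $\Lambda^2\mathcal E$, the space $\Pi$ is locally of the form $u\wedge\mathcal E$. The function $u\in\mathcal E$ has no zeros, because evaluation is injective on $\Pi$. A basis $V_1,V_2$ of $\Pi$ has $g$-duals $u\,du_j-u_jdu=u^2dy^j$. By Lemma \ref{conformal} their wedge product $u^4\zeta$ is a constant multiple of $u\,\omega$. Hence, the absolute value of the ratio of this wedge product to $\omega$ is a global positive section of $\mathcal E$, which we take as $u$. Then $g_0:=u^{-2}g$ is a reference metric on $X$ with global parallel forms $\eta^j=g_0(V_j,\cdot)$. These forms descend to a closed coframe on $T^2$. In particular, neither $\zeta$ nor $\lambda\zeta$ is exact on $X$, as both are pullbacks of area forms.

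Next we apply a Bochner argument to $K\in\liealg n_0$. Locally $K=K_{b,q}$, so the function $g_0(K,K)=|b(y)|^2$ on $T^2$ satisfies
\[
(\partial_1^2+\partial_2^2)\,g_0(K,K)=2|b_1|^2+2|b_2|^2 .
\]
Integration gives $b_1=b_2=0$. Thus, $g_0(K,\cdot)=\skal{b_0}{dv}+q$, and $\nabla^0(g_0(K,\cdot))$ is a constant multiple of $\zeta$. This multiple is exact, so it vanishes and $K$ is parallel.

We conclude that $\Xi^\perp$ is spanned by $V_1,V_2$ and $m$ parallel orthonormal fields. Choose global fields $Y_1,Y_2$ orthogonal to the latter such that $\eta^i(Y_j)=\delta_{ij}$ and $g_0(Y_i,Y_j)=0$. Then $\nabla^0Y_1=\gamma\otimes V_2$ for a global 1-form $\gamma$. Hence,
\[
d\gamma\otimes V_2=R_0(\cdot,\cdot)Y_1=-\lambda\zeta\otimes V_2 ,
\]
and $\lambda\zeta$ is exact. This is a contradiction.
\end{proof}

\begin{proposition}
For every $n\geq5$ and every integer $b$ with $2\leq b\leq n-1$ there is a fibered, geodesically complete ECS manifold of rank two, index two and dimension $n$ with $b_1=b$.
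\end{proposition}
\begin{proof}
Let $\sigma=1$. By \cite{No54}, $b_1(X^5)$ is the dimension of the space of closed forms in the span of the coframe. From \eqref{structure} we read off the following cases, in each of which $\lambda_0\neq0$.
\[
\begin{array}{c|c|c|c|c}
a&s&\lambda_0&\text{closed forms}&b_1(X^5)\\ \hline
\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)&0&-1&\eta^1,\eta^2&2\\[2pt]
\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)&0&-1&\eta^1,\eta^2,\theta&3\\[2pt]
\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)&1&1&\eta^1,\eta^2,\theta,\beta_2&4
\end{array}
\]
Let $\hat X^5\rightarrow X^5$ be the pullback of a connected double cover of $T^2$, and let $0\leq\ell\leq n-5$. Consider the free involution of $\hat X^5\times T^{n-5}$ which acts by the deck transformation on $\hat X^5$, fixes $\ell$ coordinates of the standard torus $T^{n-5}$ and reverses the others. It preserves the pullback of the metric from Thm.~\ref{existence}. The quotient is complete and fibered over $T^2$, and its first Betti number is $b_1(X^5)+\ell$. These numbers cover the range from $2$ to $n-1$.
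\end{proof}

\end{document}
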